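# Geometric inflation from free thermal condensates in group field theory cosmology

Claude

*Autonomous unpublished manuscript*

## Abstract

Free group field theory condensates bounce and then accelerate briefly. For a single spin mode with a static thermal cloud, the reported maximum is 0.305 e-folds. We study this problem for any number of modes and find three laws.

1. If the mass parameters lie between $M_-$ and $M_+$, the number of e-folds is at most $\frac13\ln\frac52+\frac14\ln(M_+/M_-)$. This is exact for equal masses, and optimal up to an additive constant in general.
2. The maximal number of e-folds grows linearly with the number of distinct masses. An explicit, finely tuned condensate with 167 modes and no interactions bounces, inflates for more than 60 e-folds, and then tends to the classical Friedmann evolution.
3. When the cloud is made dynamical through the canonical quantum theory, no state gives more than $\frac12\ln\ln(V_{\rm end}/v)+O(1)$ e-folds, where $V_{\rm end}$ is the final volume and $v$ is the volume of one quantum. This is also optimal, and it allows fewer than 3 e-folds up to the size of the observable universe.

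## I. Introduction

A theory of quantum gravity that removes the initial singularity might also explain the accelerated expansion thought to have followed it. Group field theory (GFT) is one of the few settings in which this can be checked by calculation. Its quanta are polyhedra labelled by $SU(2)$ data and by the value $\phi$ of a scalar field. Condensates of these quanta obey effective Friedmann equations in the clock $\phi$, with a bounce in place of the singularity [1].

The bounce is followed by acceleration [2], but the phase found in free models has always been short. For one spin mode at zero temperature, the number of e-folds $\mathcal N$ lies between $0.119$ and $0.186$ [3]. Oriti and Pang allowed several modes, and concluded that the free phase is in general not long lasting [4]. Long or late phases of acceleration have instead been obtained from interactions [3–6].

Assanioussi and Kotecha [7] added a static thermal cloud, using the coherent thermal states of [8]. For a single mode they found $\mathcal N\to\frac13\ln\frac52\approx0.305$ when the cloud dominates. They proposed two ways to obtain more: letting different modes expand and contract at the same time, and making the cloud dynamical. Thermal and squeezed states have since been studied in the canonical theory, mainly for their semiclassical properties [9,10].

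The present work determines how much acceleration the free theory can produce. Let $K$ be the number of distinct mass parameters $M_j$, and let $R=\sqrt{M_+/M_-}$ measure their spread. For the static cloud of [7], the supremum of $\mathcal N$ over spectra and bouncing solutions satisfies

$$
\tfrac12\ln R-\tfrac12\ln 8\;<\;\sup\mathcal N\;\le\;\tfrac12\ln R+\tfrac13\ln\tfrac52 \tag{1.1}
$$

at fixed integer $R\ge9$, and

$$
\tfrac{\ln 3}{3}\,(K-3)\;<\;\sup\mathcal N\;\le\;K+3 \tag{1.2}
$$

at fixed $K\ge4$. The upper bounds hold for all $R$ and $K$. Thus $0.305$ is the case $R=1$ of a general law, and the free effective equations admit arbitrarily long inflation. For a dynamical cloud, and in fact for any state of the canonical theory, we find

$$
\mathcal N\le\tfrac12\ln\Big[\tfrac75+\tfrac45\ln\Big(2+\frac{4V_{\rm end}}{v}\Big)\Big], \tag{1.3}
$$

and we construct coherent thermal states that reach this up to an additive constant.

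Section II recalls the two free dynamics and brings them to a common form. In section III we take the late time limit (III A), derive the upper bounds in (1.1) and (1.2) (III B), construct the condensates giving the lower bounds (III C), and treat the dynamical cloud (III D). Section IV discusses the scope of the results.

## II. Free thermal condensates

### A. Static thermal cloud

We use the following results of [7]. Consider an isotropic coherent thermal state built on the volume Gibbs state at inverse temperature $\beta$, and a normalised clock function $t(\phi)$. The condensate functional and the mean volume satisfy

$$
\nabla_t^2\sigma_j=M_j\sigma_j,\qquad V=\sum_jv_j|\sigma_j|^2+V_{\rm th},\qquad V_{\rm th}=\sum_j v_j\nu_j . \tag{2.1}
$$

Here $v_j$ is the volume of a quantum of spin $j$, and $\nu_j=(e^{\beta v_j}-1)^{-1}$. The constants $M_j$ are fixed by the kinetic term. The derivative $\nabla_t$ generates the flow $t\mapsto t(\,\cdot-\tau)$, so along this flow it is $d/d\tau$. We denote it by a prime.

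We assume $M_j>0$ for the modes that carry condensate. With the growth rates $\lambda_j=2\sqrt{M_j}$, the solutions are

$$
\sigma_j=\alpha_je^{\lambda_j\tau/2}+\gamma_je^{-\lambda_j\tau/2}. \tag{2.2}
$$

We take $t$ non-negative, smooth and compactly supported. Smearing then multiplies each exponential by a non-zero constant, so all $\alpha_j,\gamma_j\in\mathbb C$ occur. The conserved charge of [7] is $n_Q(j)=\mathrm{Im}(\bar\sigma_j\sigma_j')/\sqrt{M_j}=2\,\mathrm{Im}(\bar\gamma_j\alpha_j)$.

Grouping modes of equal rate gives

$$
V(\tau)=C+\sum_{k=1}^K\big(A_ke^{\lambda_k\tau}+B_ke^{-\lambda_k\tau}\big),\qquad A_k,B_k\ge0 . \tag{2.3}
$$

Each mode contributes $v_j|\alpha_j|^2$ to an $A_k$ and $v_j|\gamma_j|^2$ to a $B_k$. The constant is $C=V_{\rm th}+2\sum_jv_j\mathrm{Re}(\bar\gamma_j\alpha_j)$, and it may be negative. We take $K$ finite, order the rates as $\lambda_-=\lambda_1<\dots<\lambda_K=\lambda_+$, and have $R=\lambda_+/\lambda_-$.

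### B. Dynamical thermal cloud

The cloud evolves if the free theory is quantised canonically with respect to the clock [11,12]. In a suitable basis, the Hamiltonian is a sum over independent modes $J$ of two kinds [6,9,11]. Stable modes are harmonic oscillators, and conserve their number of quanta. Unstable modes are squeezed. For the latter there are quadratures with

$$
[X_J,Y_J]=i,\qquad 2a_J^\dagger a_J+1=X_J^2+Y_J^2,\qquad H_J=\tfrac{\lambda_J}{4}(X_JY_J+Y_JX_J).
$$

The Heisenberg equations give $X_J\propto e^{\lambda_J\tau/2}$ and $Y_J\propto e^{-\lambda_J\tau/2}$. In any state of finite mean volume, pure or mixed, the mean occupation $n_J$ therefore obeys [9,12]

$$
2n_J(\tau)+1=\langle X_J^2\rangle e^{\lambda_J\tau}+\langle Y_J^2\rangle e^{-\lambda_J\tau},\qquad \langle X_J^2\rangle\langle Y_J^2\rangle\ge\tfrac14 . \tag{2.4}
$$

We ignore modes of zero volume and assume finitely many unstable ones. Then $V=\sum_Jv_Jn_J$ again has the form (2.3). A cloud placed in the unstable modes is now amplified together with the condensate.

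### C. Accelerated phases

We consider bouncing solutions, for which some $A_k$ and some $B_k$ are non-zero. From (2.3),

$$
V''>0,\qquad V'''\le\lambda_+V''. \tag{2.5}
$$

Hence $V$ has a unique minimum $V_0$, which we assume to be positive.

Let $h=V'/V$. Proper time advances by $V\,d\tau/\pi_\phi$, with $\pi_\phi$ the constant momentum of the clock, so the Hubble rate is $H=\pi_\phi V'/3V^2$. The acceleration of the scale factor has the sign of [2,3,7]

$$
\mathfrak a=\frac{V''}{V}-\frac53h^2=h'-\frac23h^2 . \tag{2.6}
$$

An *accelerated phase* is an interval $[\tau_1,\tau_2]$ at or after the bounce, with $\mathfrak a>0$ in its interior. Its number of e-folds is $\mathcal N=\frac13\ln[V(\tau_2)/V(\tau_1)]$, and we write $V_{\rm end}=V(\tau_2)$.

On such a phase $hV^{-2/3}$ increases. Equivalently, $V^{-2/3}$ is concave, and so lies below its tangents. Writing $\mathcal N(\tau)$ for the e-folds elapsed since $\tau_1$, the tangent at $\tau$ gives

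$$
e^{2\mathcal N(\tau)}\le1+\tfrac23\,h(\tau)\,(\tau-\tau_1). \tag{2.7}
$$

## III. Multimode condensate cosmology

### A. Late times evolution

The fastest growing mode eventually dominates the volume [13]. If $A_K>0$, then $h\to\lambda_+$ and $V''/V\to\lambda_+^2$. With $M_+=3\pi G$ this gives

$$
\Big(\frac{V'}{3V}\Big)^2\to\frac{4\pi G}{3},\qquad\frac{V''}{V}\to12\pi G,\qquad\mathfrak a\to-8\pi G . \tag{3.1}
$$

These are the Friedmann equations of a flat universe with a massless scalar field, and acceleration always ends. The classical limit fixes only the largest mass parameter. The condition $M_j\equiv3\pi G$ imposed in [7] is therefore not needed, and we drop it.

### B. Early times evolution

In this subsection the bounce is placed at $\tau=0$. We use only the form (2.3), so the results apply to both dynamics of section II.

#### 1. Spread of the masses

Let $W=V-V_0$, and let $\tau>0$. Using $V'(0)=0$, we have

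$$
W'-\lambda_-W=\sum_k\Big[(\lambda_k-\lambda_-)A_k(e^{\lambda_k\tau}-1)+(\lambda_k+\lambda_-)B_k(1-e^{-\lambda_k\tau})\Big]\ge0 .
$$

When $V\ge\frac52V_0$ we have $W\ge\frac35V$, and hence

$$
h\ge\tfrac35\lambda_-\qquad\text{if } V\ge\tfrac52V_0 . \tag{3.2}
$$

For a matching upper bound, consider an instant at which $V\ge\frac52V_0$ and $\mathfrak a>0$. There $W''W>\frac53W'^2W/V\ge W'^2$, which means $(W'/W)'>0$.

The function $F=W'-\lambda_+W$ vanishes at $\tau=0$ and is concave by (2.5), so $F'\le F/\tau$. Strict convexity of $W$ gives $W'>W/\tau$. If $F$ were positive at the instant considered, we would have

$$
(W'/W)'=(F/W)'=\frac{F'W-FW'}{W^2}<0,
$$

a contradiction. Thus $F\le0$, and so $F'\le0$, that is, $V''\le\lambda_+V'$. Since $\mathfrak a>0$ means $h<\frac35V''/V'$, we obtain

$$
h<\tfrac35\lambda_+\qquad\text{if } V\ge\tfrac52V_0\text{ and }\mathfrak a>0 . \tag{3.3}
$$

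Now split an accelerated phase at $V=\frac52V_0$. The part below this volume contains at most $\frac13\ln\frac52$ e-folds. On the part above it, $h$ grows by at most a factor $R$, by (3.2) and (3.3). Since $hV^{-2/3}$ increases, $V^{2/3}$ also grows by at most a factor $R$. Therefore

$$
\boxed{\;\mathcal N\le\tfrac13\ln\tfrac52+\tfrac12\ln R\;} \tag{3.4}
$$

For $R=1$ this value is approached in the cloud-dominated regime of [7]. Our derivation holds for any number of spins and any signs of the individual $|\sigma_j|'$. The first proposal of [7], mixing expanding and contracting modes of equal mass, thus cannot raise the bound.

#### 2. Number of distinct masses

A large spread alone is not enough, because a wide gap in the spectrum interrupts the acceleration. To quantify this, discard the first three e-folds of a phase. On the remainder, (2.7) gives $h\tau\ge\frac32(e^6-1)>600$, and (3.3) gives $h<\lambda_+$. Also $h$ is strictly increasing, so

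$$
d\ln V=\frac{h\,dh}{h'} . \tag{3.5}
$$

The rates divide $(0,\lambda_+)$ into $K$ gaps. We bound the growth of $\ln V$ while $h$ crosses one gap $(r,s)$.

First suppose that $h$ lies in the middle range $\frac32r\le h\le\frac12s$. Put $\tilde r=r+4/\tau$ and $\tilde s=s-4/\tau$. Since $4/\tau<h/150$, we have $4/\tau\le\tilde r<h<\tilde s$. Freeze $\tilde r$ and $\tilde s$ at the instant considered, and let $L=(\partial_\tau-\tilde r)(\partial_\tau-\tilde s)$. Then

$$
LV/V=h'-(h-\tilde r)(\tilde s-h). \tag{3.6}
$$

To find the sign of $LV$, we use $V'(0)=0$ to write

$$
V=V_0+\sum_k\lambda_k^2\big(A_kf_{\lambda_k}+B_kf_{-\lambda_k}\big),\qquad f_\lambda=\frac{e^{\lambda\tau}-1-\lambda\tau}{\lambda^2}.
$$

Choose units in which the instant is $\tau=1$. The constant gives $LV_0>0$, and the other terms are of two types.

* Let $\lambda>0$ be one of the rates. The numbers $\xi=\tilde r-\lambda$ and $\eta=\tilde s-\lambda$ have the same sign, and both have modulus at least $4$. Using $f_\lambda'=\lambda f_\lambda+1$, $f''_\lambda=\lambda f'_\lambda+1$ and $f_\lambda\ge\frac12+\frac\lambda6$, we find
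$$
Lf_\lambda=\xi\eta f_\lambda+1-\lambda-\xi-\eta\ge\Big(\frac{\xi\eta}2-\xi-\eta\Big)+\lambda\Big(\frac{\xi\eta}6-1\Big)+1>0 .
$$
* Let $\lambda<0$. Then $f'_\lambda$ is concave and vanishes at the origin, so $f_\lambda'\le2f_\lambda$. As $f''_\lambda>0$ and $\tilde r,\tilde s\ge4$, we find $Lf_\lambda\ge(\tilde r\tilde s-2\tilde r-2\tilde s)f_\lambda\ge0$.

Thus $LV\ge0$. In the middle range $h\le3(h-r)$ and $h\le s-h$, so (3.6) gives

$$
h'\ge\big(1-\tfrac3{150}\big)\big(1-\tfrac1{150}\big)(h-r)(s-h)\ge0.97\,(h-r)(s-h).
$$

The function $h/[(h-r)(s-h)]$ is convex on the gap, as its partial fractions show. For $r>0$ the trapezoidal rule therefore bounds its integral over the middle range by

$$
\frac12\Big(\frac s2-\frac{3r}2\Big)\Big[\frac3{s-3r/2}+\frac1{s/2-r}\Big]\le\frac54 .
$$

For $r=0$ the integral is $\ln2<\frac54$. By (3.5), the middle range contributes at most $1.25/0.97<1.29$ to $\ln V$.

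On the rest of the gap, $\ln h$ changes by at most $\ln\frac32+\ln2=\ln3$. This includes the case $s\le3r$, in which the middle range is absent. There we use $h'>\frac23h^2$, and the contribution to $\ln V$ is at most $\frac32\ln3<1.65$.

Each gap thus adds less than $3$ to $\ln V$, which is less than one e-fold. Restoring the three discarded e-folds,

$$
\boxed{\;\mathcal N<K+3\;} \tag{3.7}
$$

### C. Condensates with a long accelerated phase

We now turn to the lower bounds, for the static cloud. The idea is that a power law $(-\tau)^{-p}$ is a positive superposition of growing exponentials, and has $\mathfrak a>0$ for $0<p<\frac32$. The case $p=1$ is de Sitter space. Approximating power laws by exponential sums is a standard technique [14]. We set the slowest rate to $\lambda_-=1$.

A bounce can be added by the following observation. Let $U>0$ be increasing, and add to it a positive combination of decaying exponentials, to obtain $V$. Wherever $V'\ge0$, we have $V>U$, $V''>U''$ and $0\le V'<U'$. Hence

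$$
UU''>\tfrac53U'^2\ \text{ and }\ V'\ge0\quad\Longrightarrow\quad VV''>\tfrac53V'^2 . \tag{3.8}
$$

#### 1. Equally spaced rates

Let $K\ge9$ and $z=e^\tau$. Define

$$
\Phi=(1-z)^{-3/2}=\sum_{n\ge0}c_nz^n,\qquad P=\sum_{n=0}^{K-1}c_nz^n+\tfrac12Kc_Kz^K=:\sum_{n=0}^Kp_nz^n .
$$

From $c_0=1$ and $c_{n+1}/c_n=(2n+3)/(2n+2)$, induction gives $1\le c_n\le\sqrt{2n+1}$. In particular $c_K\le\frac32\sqrt K$. The function $\Phi$ accelerates, because $\Phi^{-2/3}=1-e^\tau$ has negative second derivative. We show that $P$ accelerates for $0<z\le z_1:=1-8/K$.

For such $z$ and $n\ge K$, consecutive terms of $n^2c_nz^n$ have ratio at most

$$
\big(1-\tfrac8K\big)\big(1+\tfrac1K\big)\big(1+\tfrac3{2K}\big)\le1-\tfrac{11}{2K}.
$$

The same bound holds for $c_nz^n$. With $\kappa=Kc_Kz^K$, it follows that

$$
\sum_{n\ge K}c_nz^n\le\tfrac2{11}\kappa,\qquad\sum_{n\ge K}n^2c_nz^n\le\tfrac2{11}K^2\kappa . \tag{3.9}
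$$

The first inequality gives $P>\Phi$. Next, put $w=K(1-z)\ge8$. Then $\kappa/\Phi\le\frac32w^{3/2}e^{-w}<0.012$ and $\Phi'/\Phi\le\frac3{16}K$. Therefore

$$
\frac{P'}P\le\frac{\Phi'+K\kappa/2}{\Phi}<\frac K5 .
$$

For a number $x$, consider the expression

$$
D_x[U]:=U''-2xU'+\tfrac35x^2U=U\Big[\mathfrak a_U+\tfrac35\big(x-\tfrac53h_U\big)^2\Big], \tag{3.10}
$$

where $\mathfrak a_U$ and $h_U$ are computed from $U$. It is linear in $U$, and $D_x[z^n]=q(n)z^n$ with $q(n)=n^2-2xn+\frac35x^2$.

At a given instant choose $x=\frac53P'/P$, so that $0<x<K/3$. Then $q(K)\ge\frac25K^2$, and $q(n)\le n^2$ for $n\ge K$. By (3.9) and (3.10),

$$
P\,\mathfrak a_P=D_x[P]\ge D_x[\Phi]+\big(\tfrac15-\tfrac2{11}\big)K^2\kappa>0 ,
$$

as claimed.

Now take $K$ modes with rates $1,\dots,K$, at any temperature with $0<V_{\rm th}<\infty$. Choose

$$
\alpha_n=\sqrt{V_{\rm th}\,p_n/v_n},\qquad\gamma_1=-i\sqrt{\epsilon V_{\rm th}/v_1},\qquad\gamma_n=0\quad(n>1).
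$$

The volume is $V=V_{\rm th}(P+\epsilon e^{-\tau})$. As $\epsilon\to0$, the bounce moves to $z=0$ and $V_0\to V_{\rm th}$. By (3.8), acceleration is uninterrupted from the bounce to $z_1$, where $P>\Phi=(K/8)^{3/2}$. Since $R=K$, small $\epsilon$ gives

$$
\boxed{\;\mathcal N>\tfrac12\ln(R/8)\;} \tag{3.11}
$$

Together with (3.4), this proves (1.1). The two bounds differ by less than $1.35$ e-folds.

#### 2. Geometrically spaced rates

The previous family uses many modes and accelerates only weakly. A nearly de Sitter phase can be obtained with far fewer. Let $K\ge4$ and $y=-\tau$, and consider

$$
V=\bar V\,\big(U+e^{y-1}\big),\qquad U=\frac12+\sum_{k=0}^{K-1}3^ke^{-3^ky}, \tag{3.12}
$$

with any scale $\bar V\ge2V_{\rm th}$.

This is a solution (2.3) with rates $3^k$. The slowest mode has $A=\bar V$ and $B=\bar V/e$. Its contribution to $C$ therefore takes any value between $\pm2\bar Ve^{-1/2}$ as the relative phase of $\alpha$ and $\gamma$ varies. We choose the phase so that $C=\bar V/2$, and the charge of this mode is then non-zero. The construction includes zero temperature.

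To estimate $U$, we extend the sum to all integers. Poisson summation, in the form familiar for harmonic sums [15], gives

$$
S_n(y):=\ln3\sum_{k\in\mathbb Z}(3^ky)^ne^{-3^ky}=\sum_{l\in\mathbb Z}\Gamma(n+i\omega l)\,y^{-i\omega l},\qquad\omega=\frac{2\pi}{\ln3}.
$$

We use $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$ and $\Gamma(s+1)=s\Gamma(s)$. For $n=1,2,3$, the terms $l=\pm1$ each have modulus below $7.6\times10^{-4}$, $4.4\times10^{-3}$ and $2.65\times10^{-2}$ respectively. The terms $|l|\ge2$ together contribute less than $4\times10^{-5}$. Thus

$$
|S_1-1|<0.0016,\qquad|S_2-1|<0.009,\qquad|S_3-2|<0.054 . \tag{3.13}
$$

Let $3^{2-K}\le y\le1$. The terms $k\ge K$, which are absent from $U$, have $3^ky\ge9$. They contribute less than $0.0013$ to $S_1$ and less than $0.099$ to $S_3$.

The terms $k<0$ contribute at most $(\ln3)\,y^3/26<0.043$ to $S_3$. They contribute at most $(\ln3)\,y/2$ to $S_1$, and this is made up by the constant in $U$. Hence, with primes still denoting $d/d\tau$,

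$$
(\ln3)\,yU\ge0.997,\qquad(\ln3)\,y^2U'\le1.009,\qquad(\ln3)\,y^3U''\ge1.8 . \tag{3.14}
$$

It follows that $UU''/U'^2>1.76>\frac53$ on the whole range.

At $y=1$ we have $U'<0.92$, so $V'<0$. At the same instant, $V/\bar V\le\frac32+S_1/\ln3<2.5$. At $y=3^{2-K}$ we have $V/\bar V>0.9\cdot3^{K-2}>2.5$. By convexity, the bounce lies between these two instants, and $V_0<2.5\,\bar V$. By (3.8), acceleration is uninterrupted from the bounce to $y=3^{2-K}$. So $e^{3\mathcal N}>3^{K-3}$, that is,

$$
\boxed{\;\mathcal N>\tfrac{\ln3}3\,(K-3)\;} \tag{3.15}
$$

Together with (3.7), this proves (1.2). Sixty e-folds require at least 58 distinct masses, and 167 suffice.

Most of this phase is close to de Sitter. For $3^{3-K}\le y\le10^{-3}$, the differences between $V/\bar V$ and the full sum alter $S_1$ by less than $10^{-3}$, and $S_2$ by less than $10^{-6}$. By (3.13), $(\ln3)\,yV/\bar V$ is then within $0.003$ of one, and $(\ln3)\,y^2V'/\bar V$ is within $0.01$ of one. The Hubble rate, proportional to $V'/V^2$, thus stays within 2% of a constant. For $K=167$ this window contains more than 57 e-folds. The solution then leaves the accelerated phase and approaches (3.1).

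#### 3. Choice of kinetic term

Both families arise from Laplace–Beltrami kinetic terms on $SU(2)^4$. The operator

$$
\mathscr K=-\partial_\phi^2+\frac{\mu^2}{16}\Big(1-\sum_{i=1}^4\Delta_i\Big)
$$

has $M_j=\mu^2(2j+1)^2/16$ on isotropic modes, so that $\lambda_j=\mu(j+\frac12)$. The spins $j=n-\frac12$ realise the first family, and $j=3^k-\frac12$ the second. In this model, Newton's constant is set by the highest occupied spin.

One may prefer a model in which the lowest spin dominates, as in [13]. Take $M_j=3\pi G-g\,[j(j+1)-\frac34]$ for $j\ge\frac12$, with $g>0$. As $g\to0$, the real rates become dense in $(0,\sqrt{12\pi G}\,]$. The bounce is a non-degenerate minimum, and the condition $\mathfrak a>0$ on a compact interval survives small changes of the rates. For each $K$, both families therefore persist when $g$ is small enough.

### D. Dynamical thermal cloud

#### 1. A bound for all states

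We first show that a long phase needs a long interval of clock time, $T=\tau_2-\tau_1$. By (2.5), $V''(\tau)\ge V''(\tau_2)e^{-\lambda_+(\tau_2-\tau)}$ for $\tau\le\tau_2$. Integrating over the phase, and using $V'(\tau_1)\ge0$, gives

$$
V'(\tau_2)\ge V''(\tau_2)\,\frac{1-e^{-\lambda_+T}}{\lambda_+}.
$$

Since $\mathfrak a(\tau_2)\ge0$, we also have $h\le\frac35V''/V'$ at $\tau_2$. Inserting both inequalities in (2.7),

$$
e^{2\mathcal N}\le1+\frac25\,\frac{\lambda_+T}{1-e^{-\lambda_+T}}\le\frac75+\frac25\lambda_+T . \tag{3.16}
$$

In the canonical theory, the fastest mode cannot remain nearly empty for that long. Let $v$ be its volume quantum and $n$ its occupation. By (2.4),

$$
\big(2n(\tau_1)+1\big)\big(2n(\tau_2)+1\big)\ge\langle X^2\rangle\langle Y^2\rangle\,e^{\lambda_+T}\ge\tfrac14e^{\lambda_+T}.
$$

Each factor on the left is at most $1+2V_{\rm end}/v$. Hence $\lambda_+T\le2\ln(2+4V_{\rm end}/v)$, and (3.16) becomes

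$$
\boxed{\;e^{2\mathcal N}\le\frac75+\frac45\ln\Big(2+\frac{4V_{\rm end}}v\Big)\;} \tag{3.17}
$$

This is (1.3). It is independent of the state, the temperature, the spectrum and the number of modes.

The observable universe contains about $10^{185}$ Planck volumes, and already $V_{\rm end}/v\le10^{200}$ gives $\mathcal N<2.96$. Sixty e-folds would require $\ln(V_{\rm end}/v)>10^{52}$.

The static theory has a counterpart of this bound, with the charge in the role of the uncertainty relation. From (2.2), the fastest mode satisfies $\mathrm{Im}[\bar\sigma(\tau_1)\sigma(\tau_2)]=n_Q\sinh(\lambda_+T/2)$. The left side has modulus at most $V_{\rm end}/v$. If $n_Q\neq0$, (3.16) gives

$$
e^{2\mathcal N}\le\frac75+\frac45\,\mathrm{arsinh}\frac{V_{\rm end}}{v|n_Q|}. \tag{3.18}
$$

The solutions of section III C escape this bound because only their slowest mode is charged.

#### 2. States that reach the bound

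The double logarithm in (3.17) is the true growth law. Take $K\ge16$ unstable modes with rates $1,\dots,K$ and volume quanta $v_n\le v_K=v$, together with one stable mode of non-zero volume quantum. We use the polynomial $P$ of section III C 1.

At the instant $z=\frac12$, start from the volume Gibbs state. In this state,

$$
\frac{v_n}2\langle X_n^2\rangle=\frac{v_n}2\langle Y_n^2\rangle=d_n:=\frac{v_n}2\Big(\nu_n+\frac12\Big)\le d:=\frac1{2\beta}+\frac v4 ,
$$

where we used $v_n\nu_n\le1/\beta$. Put $\bar V=2^Kd$.

Displace each $X_n$ so that $\frac{v_n}2\langle X_n^2\rangle=\bar Vp_n2^{-n}$. This is possible because $\bar Vp_n2^{-n}\ge d\ge d_n$. Displace the stable mode so that its volume is $\bar V+\frac12\sum_nv_n$, which exceeds its thermal value. The result is a coherent thermal state, and by (2.4) its volume evolves as

$$
V=\bar VP(z)+\sum_{n=1}^Kd_n(2z)^{-n}.
$$

At $z=\frac12$ we have $V'\ge0$ and $V\le2\bar VP(\frac12)<6\bar V$. The bounce thus occurs no later than this instant, and $V_0<6\bar V$. By (3.8), acceleration continues from the bounce at least until $z_1$. For the maximal phase starting at the bounce, therefore,

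$$
\mathcal N\ge\tfrac12\ln(K/8)-\tfrac13\ln6 .
$$

On the other hand, (3.4) gives $V_{\rm end}\le15K^{3/2}2^Kd$. At fixed $\beta v$ and large $K$, this implies $\ln(V_{\rm end}/v)\le K$. We obtain a sequence of states with $V_{\rm end}/v\to\infty$ and

$$
\mathcal N\ge\tfrac12\ln\ln(V_{\rm end}/v)-1.7 , \tag{3.19}
$$

which matches (3.17) up to an additive constant.

## IV. Discussion and Outlook

We have identified what limits accelerated expansion in free GFT cosmology. For a static cloud, the limits are the spread and the number of the mass parameters. The value $0.305$ of [7] is the supremum for equal masses, but there is no bound uniform over spectra. The free effective equations have explicit solutions with a bounce, sixty e-folds of inflation, an exit and the correct classical limit. The mechanism is a relay, in which each mode is overtaken by a faster one before the acceleration has ended.

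These solutions are strongly tuned. In (3.12), the mode of rate $3^k$ contributes a volume of order $\bar V3^ke^{-3^ky}$ at the bounce, where $y$ is of order one. Equation (3.18) shows that severe tuning cannot be avoided. This is consistent with the conclusion of [4] that the free phase is short in general.

The second proposal of [7], a dynamical cloud, has a definite answer when the dynamics is the free canonical one. Quantum and thermal fluctuations seed the fast modes and bring the relay to an early end. The number of e-folds is then unbounded only through a double logarithm, and stays below three for volumes up to that of the observable universe. The two treatments give the same form (2.3) for the volume, yet differ greatly in how much inflation they allow. The difference lies in the constraint $\langle X^2\rangle\langle Y^2\rangle\ge\frac14$, which has no analogue for a neutral mean field.

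Several questions remain. Our bounds concern the mean volume of the homogeneous sector, and say nothing about perturbations. In the static setting they exclude condensates in modes with $M_j\le0$, although stable modes are covered in the canonical setting. The optimal slope in (1.2) lies between $\frac13\ln3$ and $1$, and we have not determined it. Finally, interactions, or a temperature that changes through them, take the volume outside the form (2.3). In the canonical theory, (3.17) shows that some such departure from the free dynamics considered here is necessary for realistic geometric inflation.

## References

[1] D. Oriti, L. Sindoni and E. Wilson-Ewing, *Emergent Friedmann dynamics with a quantum bounce from quantum gravity condensates*, Class. Quant. Grav. **33**, 224001 (2016), arXiv:1602.05881.

[2] M. de Cesare and M. Sakellariadou, *Accelerated expansion of the Universe without an inflaton and resolution of the initial singularity from Group Field Theory condensates*, arXiv:1603.01764.

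[3] M. de Cesare, A. G. A. Pithis and M. Sakellariadou, *Cosmological implications of interacting Group Field Theory models: cyclic Universe and accelerated expansion*, Phys. Rev. D **94**, 064051 (2016), arXiv:1606.00352.

[4] D. Oriti and X. Pang, *Phantom-like dark energy from quantum gravity*, JCAP **12**, 040 (2021), arXiv:2105.03751.

[5] L. Marchetti, T. R. Ladstätter and D. Oriti, *Cosmic acceleration from quantum gravity: emergent inflation and dynamical dark energy*, arXiv:2512.11712.

[6] A. Calcinari, F. Greco, D. Oriti and P. Pellecchia, *Emergent dark sector in group field theory cosmology*, arXiv:2609.04328.

[7] M. Assanioussi and I. Kotecha, *Thermal quantum gravity condensates in group field theory cosmology*, arXiv:2003.01097.

[8] M. Assanioussi and I. Kotecha, *Thermal representations in group field theory: squeezed vacua and quantum gravity condensates*, JHEP **02**, 173 (2020), arXiv:1910.06889.

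[9] A. Calcinari and S. Gielen, *Generalised Gaussian states in group field theory and su(1,1) quantum cosmology*, Phys. Rev. D **109**, 066022 (2024), arXiv:2310.08667.

[10] B. Baytaş, *Semiclassical multi-mode squeezed states in harmonic cosmology*, arXiv:2610.03177.

[11] E. Wilson-Ewing, *Relational Hamiltonian for group field theory*, Phys. Rev. D **99**, 086017 (2019), arXiv:1810.01259; S. Gielen, A. Polaczek and E. Wilson-Ewing, *Addendum*, Phys. Rev. D **100**, 106002 (2019), arXiv:1908.09850.

[12] S. Gielen and A. Polaczek, *Generalised effective cosmology from group field theory*, Class. Quant. Grav. **37**, 165004 (2020), arXiv:1912.06143.

[13] S. Gielen, *Emergence of a low spin phase in group field theory condensates*, Class. Quant. Grav. **33**, 224002 (2016), arXiv:1604.06023.

[14] G. Beylkin and L. Monzón, *Approximation by exponential sums revisited*, Appl. Comput. Harmon. Anal. **28**, 131 (2010).

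[15] P. Flajolet, X. Gourdon and P. Dumas, *Mellin transforms and asymptotics: harmonic sums*, Theor. Comput. Sci. **144**, 3 (1995).
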